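\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\epsilon}
\newcommand{\aeps}{a_\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\rau}{\rightharpoonup}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Rc}{\mathcal R}
\DeclareMathOperator{\dv}{div}

\title{A SHORT DERIVATION OF THE EFFECTIVE SLIP\\ OF ROUGH HYDROPHOBIC SURFACES\\ \textit{VIA} CELL AVERAGING}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Stokes flow that slips freely along a flat wall, except on small periodically distributed zones where it sticks. Bonnivard, Dalibard and G\'erard-Varet determined the effective boundary condition for this model of a rough hydrophobic surface. We give a short, self-contained proof of their theorem on patches, for every shape and in all three regimes. The velocity is averaged over the periodicity cells and magnified at the scale of a patch. The wall law then follows from the Sobolev inequality in a cube and from one orthogonality relation. The same averaging yields their theorem on riblets, with no invariance assumption on the source term.
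\end{abstract}

\section{Introduction}

In a narrow channel, the resistance to a viscous flow depends strongly on how the liquid adheres to the walls. A rough hydrophobic wall can lower this resistance by trapping gas, so that the liquid touches only the tops of the asperities. Ybert and coauthors describe such a wall in Ref.~\cite{Ybert} as a shear-free plane carrying no-slip zones of size $\aeps$, repeated with period $\eps$. They predict a slip length of order $\eps^2/\aeps$ for patches. For stripes, or riblets, the exact solutions of Ref.~\cite{Philip} give the order $\eps\ln(\eps/\aeps)$.

\medskip
These laws were turned into homogenization theorems by Bonnivard, Dalibard and G\'erard-Varet in Ref.~\cite{BDG}; see Ref.~\cite{LoboPerez} for an earlier counterpart in elasticity. Their proof adapts the correctors of Cioranescu and Murat~\cite{CM} and of Allaire~\cite{Allaire}. For critical patches, it requires far-field expansions of the velocity and pressure around one patch, an auxiliary Stokes problem in a spherical shell, and two lemmas of Allaire on strong convergence of measures in $H^{-1}$. Larger patches are handled by a separate Poincar\'e inequality, and riblets by reference to the two-dimensional theory.

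\medskip
We know of no other proof for this model, but several alternative methods exist for holes distributed in a volume. The short argument of Ref.~\cite{GV} is designed for spheres and uses the explicit flow past a ball. The unified approach of Refs.~\cite{Jing,Lu,JLP} goes through an $\eps$-dependent cell problem, whose limit has to be found in turn; for the Stokes system this is done with a theorem of Allaire or with layer potentials. Closest to the present paper are the two-scale method of Casado-D\'iaz~\cite{Casado}, applied to fluids in Ref.~\cite{CCL}, and the unfolding method for small holes of Ref.~\cite{CDGO}. We borrow from them the idea of magnifying the unknown around the holes, subtracting its cell mean, and using a scale-invariant Sobolev inequality. These methods keep the macroscopic position as a second variable, and lead to a limit problem in both variables.

\medskip
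Our purpose is to show that much less is needed. We multiply the velocity by a test function and \emph{average it over all the cells}, which leaves one vector field near one patch. A single bound on this field settles the super-critical case and gives compactness in the critical case. \emph{No equation has to be derived for its limit}, apart from incompressibility and the values at the wall. Indeed, the limit is a competitor in the minimization problem that defines the slip matrix, and all competitors have the same scalar product with a minimizer. As in Ref.~\cite{CM} we use oscillating test functions, but a plain cut-off of the minimizer suffices. Its decay rate, its regularity and its pressure never appear, and the divergence created by the cut-off is left uncorrected.

\section{Main results}

Let $\T=\R/\Z$, $\Om=\T^2\times(0,1)$ and $\Gamma=\T^2\times\{0\}$. We identify $\R^2$ with the horizontal plane of $\R^3$, and $\T^2$ with $\Gamma$, and we write $u=(u_h,u_3)$. Given $f\in L^2(\Om)^3$ and a no-slip zone $\Tc^\eps\subset\Gamma$, the model reads
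\begin{equation}\label{stokes}
-\Delta u+\na p=f,\quad \dv u=0\quad\text{in }\Om,\qquad u=0\quad\text{at }x_3=1,
\end{equation}
\begin{equation}\label{mixed}
u_3=0\ \text{ on }\Gamma,\qquad u_h=0\ \text{ on }\Tc^\eps,\qquad \pa_3u_h=0\ \text{ on }\Gamma\setminus\Tc^\eps .
\end{equation}
Here $\eps^{-1}$ is an integer, $0<\aeps<\eps$, and $\Tc^\eps$ is of one of two kinds.
\begin{itemize}
\item \textbf{Patches:} $\Tc^\eps=\bigcup_k(c_k+\aeps T)$, where $T\Subset(-\frac12,\frac12)^2$ is a nonempty open set, and $c_k=\eps k+(\frac\eps2,\frac\eps2)$ for $k\in\{0,\dots,\eps^{-1}-1\}^2$.
\item \textbf{Riblets:} $\Tc^\eps=\T\times\bigcup_k(s_k+\aeps I)$, where $I\subset(-\frac12,\frac12)$ is a nonempty open interval, and $s_k=\eps k+\frac\eps2$ for $k\in\{0,\dots,\eps^{-1}-1\}$.
\end{itemize}
The shift by $\eps/2$ plays no role below. Set
\[
X=\{\phi\in H^1(\Om)^3:\ \phi=0\text{ at }x_3=1,\ \phi_3=0\text{ on }\Gamma\},\qquad
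X^\eps=\{\phi\in X:\ \phi=0\text{ on }\Tc^\eps\}.
\]
The solution of \eqref{stokes}--\eqref{mixed} consists of a divergence-free $u^\eps\in X^\eps$ and a mean-free $p^\eps\in L^2(\Om)$ such that
\begin{equation}\label{weak}
\int_\Om\big(\na u^\eps:\na\phi-p^\eps\dv\phi-f\cdot\phi\big)=0\qquad\forall\phi\in X^\eps .
\end{equation}
It satisfies the classical bound, recalled in the Appendix,
\begin{equation}\label{apriori}
\|u^\eps\|_{H^1(\Om)}+\|p^\eps\|_{L^2(\Om)}\le C .
\end{equation}
Throughout, $C$ denotes a constant independent of $\eps$.

\medskip
For a symmetric non-negative $2\times2$ matrix $M$, let $\bar u_M$ be the solution of \eqref{stokes} with the Navier condition $u_3=0$, $\pa_3u_h=Mu_h$ on $\Gamma$. It is the unique divergence-free $u\in X$ such that, for some $p\in L^2(\Om)$,
\begin{equation}\label{navier}
\int_\Om\big(\na u:\na\phi-p\dv\phi-f\cdot\phi\big)=-\int_\Gamma Mu_h\cdot\phi_h\qquad\forall\phi\in X .
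\end{equation}
In particular $\bar u_0$ corresponds to perfect slip. Let $\bar u_\infty$ be the solution of \eqref{stokes} with $u=0$ on $\Gamma$. We prove the two theorems of Ref.~\cite{BDG} in the following form.

\begin{theorem}[Wall law for patches]\label{thm:patch}
There is a symmetric positive definite matrix $M_0$, depending only on $T$ and given by \eqref{M0}, such that the following limits hold weakly in $H^1(\Om)^3$ as $\eps\to0$.
\begin{enumerate}
\item Sub-critical case: if $\aeps/\eps^2\to0$, then $u^\eps\rau\bar u_0$.
\item Super-critical case: if $\aeps/\eps^2\to\infty$, then $u^\eps\rau\bar u_\infty$.
\item Critical case: if $\aeps/\eps^2\to C_0\in(0,\infty)$, then $u^\eps\rau\bar u_{C_0M_0}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Wall law for riblets]\label{thm:rib}
If $-\eps\ln\aeps\to C_0\in(0,\infty)$, then $u^\eps\rau\bar u_{M_{rib}}$ weakly in $H^1(\Om)^3$, where
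\[
M_{rib}=\begin{pmatrix}\pi/C_0&0\\0&2\pi/C_0\end{pmatrix}.
\]
For $f=e_1$ and $f=e_2$, the limit is a shear flow parallel to $f$, with slip length $C_0/\pi$ and $C_0/(2\pi)$ respectively.
\end{theorem}

\begin{remark}
In Ref.~\cite{BDG}, $T$ is a Lipschitz domain containing a disc centered at the origin, and in the case of riblets $f$ is independent of $x_1$. We do not need these assumptions.
\end{remark}

Theorem~\ref{thm:patch} is proved in Section~\ref{sec:patch}, and Theorem~\ref{thm:rib} in Section~\ref{sec:rib}. Besides \eqref{apriori}, we use the trace and Poincar\'e inequalities in fixed domains, and the Sobolev inequality in a cube $K\subset\R^3$:
\begin{equation}\label{sobolev}
\|z\|_{L^6(K)}\le C\|\na z\|_{L^2(K)}\qquad\text{for all }z\in H^1(K)\text{ with }\int_Kz=0 .
\end{equation}
By scaling, the constant does not depend on $K$.

\section{Asymptotic analysis of patches}\label{sec:patch}

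By \eqref{apriori}, we may assume that $(u^\eps,p^\eps)\rau(u,p)$ in $H^1(\Om)^3\times L^2(\Om)$. Since the limit problems have unique solutions, it is enough to identify $u$. The field $u$ belongs to $X$ and is divergence-free. Denote by $\Rc(\phi)$ the left-hand side of \eqref{navier}. As $H^1_0(\Om)^3\subset X^\eps$, the form $\Rc$ vanishes on $H^1_0(\Om)^3$, and in particular on the vertical part $\phi_3e_3$ of any $\phi\in X$.

Fix $\xi\in\R^2$ and a scalar function $\theta\in C^\infty(\overline\Om)$ vanishing at $x_3=1$, and set
\[
m:=\int_\Gamma\theta u\in\R^2 .
\]
If $m=0$ for every $\theta$, then $u=\bar u_\infty$. By linearity and density, $u=\bar u_M$ as soon as
\begin{equation}\label{goal}
\Rc(\theta\xi)=-Mm\cdot\xi\qquad\text{for every }\theta\text{ and }\xi .
\end{equation}

\medskip
\noindent\textbf{Notation.} Let $\Om^\eps=\T^2\times(0,\eps)$. Integrating along vertical lines, we have for all $g\in H^1(\Om)$
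\begin{equation}\label{layer}
\|g\|_{L^2(\Om^\eps)}+\Big|\frac1\eps\int_{\Om^\eps}g-\int_\Gamma g\Big|\le C\sqrt\eps\,\|g\|_{H^1(\Om)} .
\end{equation}
We set $g^\eps:=\theta u^\eps\in X^\eps$. This sequence is bounded in $H^1$, and $\dv g^\eps=u^\eps\cdot\na\theta$. Hence \eqref{layer} gives
\begin{equation}\label{g}
\|\dv g^\eps\|_{L^2(\Om^\eps)}\le C\sqrt\eps,\qquad m^\eps:=\frac1\eps\int_{\Om^\eps}g^\eps\longrightarrow m .
\end{equation}

\medskip
\noindent\textbf{The average over the cells.} Let $Q=(-\frac12,\frac12)^2\times(0,1)$ and $Q^\eps=(\eps/\aeps)Q\supset Q$. The $\eps^{-2}$ cubes $c_k+\aeps Q^\eps$ tile $\Om^\eps$. Define
\begin{equation}\label{Z}
Z^\eps(y):=m^\eps-\eps^2\sum_kg^\eps(c_k+\aeps y),\qquad y\in Q^\eps .
\end{equation}
This field has mean zero on $Q^\eps$. Since $g^\eps\in X^\eps$,
\begin{equation}\label{Ztrace}
Z^\eps=m^\eps\ \text{ on }T,\qquad Z^\eps_3=m^\eps_3\ \text{ at }y_3=0 .
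\end{equation}
By Jensen's inequality and a change of variables,
\[
\int_{Q^\eps}|\na Z^\eps|^2\le\eps^2\sum_k\int_{Q^\eps}\aeps^2\,|\na g^\eps(c_k+\aeps y)|^2\,dy=\frac{\eps^2}{\aeps}\int_{\Om^\eps}|\na g^\eps|^2,
\]
and the same holds with $\dv$ in place of $\na$. Together with \eqref{sobolev} and \eqref{g}, this yields
\begin{equation}\label{Zbound}
\|Z^\eps\|_{L^6(Q^\eps)}^2+\|\na Z^\eps\|_{L^2(Q^\eps)}^2+\frac1\eps\|\dv Z^\eps\|^2_{L^2(Q^\eps)}\le C\,\frac{\eps^2}{\aeps}.
\end{equation}

\medskip
\noindent\textbf{Super-critical case: $\aeps\gg\eps^2$.} By \eqref{Ztrace}, \eqref{Zbound} and the trace inequality in the fixed cube $Q$,
\[
|T|\,|m^\eps|^2=\int_T|Z^\eps|^2\le C\|Z^\eps\|^2_{H^1(Q)}\le C\,\frac{\eps^2}{\aeps}\longrightarrow0 .
\]
Thus $m=0$, and $u=\bar u_\infty$.

\medskip
\noindent\textbf{Critical and sub-critical cases: $\aeps/\eps^2\to C_0\in[0,\infty)$.} We first express $\Rc(\theta\xi)$ in terms of $g^\eps$. The following lemma holds for any no-slip zone.

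\begin{lemma}\label{lem:test}
Let $v^\eps\in X$ vanish outside $\Om^\eps$ and equal $\xi$ on $\Tc^\eps$. Assume that $\na v^\eps$ is bounded in $L^2(\Om)$ and that $\dv v^\eps\to0$ in $L^2(\Om)$. Then
\[
\Rc(\theta\xi)=\lim_{\eps\to0}\int_\Om\na g^\eps:\na v^\eps .
\]
\end{lemma}

\begin{proof}
Taking $\phi=\theta(\xi-v^\eps)\in X^\eps$ in \eqref{weak}, we get
\[
\Rc(\theta\xi)=\lim_{\eps\to0}\int_{\Om^\eps}\big(\na u^\eps:\na(\theta v^\eps)-p^\eps\dv(\theta v^\eps)-f\cdot\theta v^\eps\big).
\]
Both $u^\eps$ and $v^\eps$ are bounded in $H^1(\Om)$, so their norms in $L^2(\Om^\eps)$ tend to zero by \eqref{layer}. The terms containing $p^\eps$ and $f$ therefore vanish in the limit. So does the integral over $\Om^\eps$ of
\[
\na u^\eps:\na(\theta v^\eps)-\na(\theta u^\eps):\na v^\eps=\na u^\eps:(v^\eps\otimes\na\theta)-(u^\eps\otimes\na\theta):\na v^\eps .\qedhere
\]
\end{proof}

\noindent\emph{Definition of $M_0$.} Let
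\[
D=\{w\in L^6(\R^3_+)^3:\ \na w\in L^2(\R^3_+)^9,\ w_3=0\text{ at }y_3=0\}.
\]
The mean of $w\in D$ over $RQ$ tends to zero as $R\to\infty$, so \eqref{sobolev} gives $\|w\|_{L^6}\le C\|\na w\|_{L^2}$. Hence $D$ is a Hilbert space for the norm $\|\na w\|_{L^2}$. Consider its closed affine subspaces
\[
D_\xi=\{w\in D:\ \dv w=0,\ w=\xi\text{ on }T\},\qquad\xi\in\R^2 .
\]
Fix $\chi\in C_c^\infty((-\frac12,\frac12)^3)$, equal to $1$ on $T$ and near the origin. Then $D_\xi$ is not empty, since it contains $\pa_3(y_3\chi)\,\xi-\big(\xi\cdot\na(y_3\chi)\big)e_3$. Let $W_\xi$ be its element of least norm, that is, its only element orthogonal to $D_0$. It depends linearly on $\xi$, and is nonzero when $\xi\ne0$. The formula
\begin{equation}\label{M0}
M_0\eta\cdot\xi:=\int_{\R^3_+}\na W_\eta:\na W_\xi,\qquad\eta,\xi\in\R^2,
\end{equation}
thus defines a symmetric positive definite matrix. If $Z\in D_\eta$, then $Z-W_\eta\in D_0$, and therefore
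\begin{equation}\label{orth}
\int_{\R^3_+}\na Z:\na W_\xi=M_0\eta\cdot\xi\qquad\text{for every }Z\in D_\eta .
\end{equation}

\medskip
\noindent\emph{Choice of $v^\eps$.} Let $\chi^\eps(y)=\chi(\aeps y/\eps)$ and $w^\eps=\chi^\eps W_\xi$. We have $\chi^\eps=1$ on a ball $\{|y|\le R_\eps\}$ with $R_\eps\to\infty$, and $\|\na\chi^\eps\|_{L^3}$ does not depend on $\eps$. By H\"older's inequality,
\begin{equation}\label{cutoff}
\|\na(w^\eps-W_\xi)\|_{L^2}\le C\|\na W_\xi\|_{L^2(|y|>R_\eps)}+C\|W_\xi\|_{L^6(|y|>R_\eps)}\longrightarrow0 .
\end{equation}
In particular $\dv w^\eps\to0$ in $L^2$. Set $v^\eps(c_k+\aeps y)=w^\eps(y)$ for all $k$ and $y\in Q^\eps$, and $v^\eps=0$ outside $\Om^\eps$. As $w^\eps$ vanishes near the top and the lateral faces of $Q^\eps$, we have $v^\eps\in X$. Moreover $v^\eps=\xi$ on $\Tc^\eps$ for small $\eps$, and
\[
\|\na v^\eps\|_{L^2(\Om)}^2=\frac{\aeps}{\eps^2}\|\na w^\eps\|_{L^2}^2,\qquad
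\|\dv v^\eps\|_{L^2(\Om)}^2=\frac{\aeps}{\eps^2}\|\dv w^\eps\|_{L^2}^2 .
\]
Hence Lemma~\ref{lem:test} applies.

\medskip
\noindent\emph{Passage to the limit.} If $C_0=0$, then $\na v^\eps\to0$ in $L^2$, so that $\Rc(\theta\xi)=0$ and $u=\bar u_0$.

If $C_0>0$, the right-hand side of \eqref{Zbound} is bounded, and the cubes $Q^\eps$ exhaust $\R^3_+$. Along a further subsequence, $Z^\eps\rau Z$ in $H^1(RQ)$ for every $R$, and $\mathbf 1_{Q^\eps}\na Z^\eps\rau\na Z$ in $L^2(\R^3_+)$. By \eqref{Zbound}, $Z\in L^6(\R^3_+)^3$ and $\dv Z=0$. By \eqref{Ztrace}, $Z=m$ on $T$ and $Z_3=m_3=0$ at $y_3=0$. In other words, $Z\in D_m$. Now a change of variables in each cube gives
\[
\int_\Om\na g^\eps:\na v^\eps=\aeps^2\sum_k\int_{Q^\eps}\na g^\eps(c_k+\aeps y):\na w^\eps(y)\,dy=-\frac{\aeps}{\eps^2}\int_{Q^\eps}\na Z^\eps:\na w^\eps .
\]
From Lemma~\ref{lem:test}, the strong convergence \eqref{cutoff} and relation \eqref{orth}, we conclude that
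\[
\Rc(\theta\xi)=-C_0\int_{\R^3_+}\na Z:\na W_\xi=-C_0M_0m\cdot\xi .
\]
This is \eqref{goal} with $M=C_0M_0$, and Theorem~\ref{thm:patch} is proved.\qed

\begin{remark}
The fields $W_{e_1},W_{e_2}$ are the base flows of Ref.~\cite{BDG}. By reflection, \eqref{M0} reads $M_0=F/2$, where $F$ is the drag matrix of the plate $T$ moving in its own plane in $\R^3$. The formula printed in the proof in the arXiv version of Ref.~\cite{BDG} is $F/8$. The difference comes from the total area of the $\eps^{-2}$ spheres of radius $\eps/4$ used there, which is $\pi/4$ rather than $\pi/16$; it does not affect the statement of the theorem. As a check, the classical drag $32r/3$ of a disc of radius $r$ gives the slip length $3\eps^2/(16r\aeps)$, which is the leading term computed in Ref.~\cite{DavisLauga}.
\end{remark}

\section{Asymptotic analysis of riblets}\label{sec:rib}

The reduction to \eqref{goal}, the properties \eqref{g} and Lemma~\ref{lem:test} remain valid for riblets. We again average $g^\eps$ over the cells, and now also over $x_1$. The role of $w^\eps$ is played by a smooth version of the logarithmic cut-off of Ref.~\cite{CM}. In this section $y=(y_2,y_3)$, $S=(-\frac12,\frac12)\times(0,1)$, and we omit the index $\eps$ on auxiliary quantities. Unlabelled norms are those of $L^2(\eps S)$. We put
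\[
b=2\aeps,\qquad L=\ln(\eps/b),\qquad\text{so that}\quad\eps L\to C_0 .
\]

\medskip
\noindent\textbf{The average over the cells.} For $y\in\eps S$, let
\[
G(y)=\eps\sum_k\int_\T g^\eps(x_1,s_k+y_2,y_3)\,dx_1,\qquad d=\pa_2G_2+\pa_3G_3 .
\]
The mean of $G$ is $m^\eps$. Moreover $G=0$ on $\aeps I\times\{0\}$, and $G_3=0$ at $y_3=0$. Since $\pa_1g_1^\eps$ integrates to zero over $\T$, the function $d$ is the corresponding average of $\dv g^\eps$. Jensen's inequality and \eqref{g} give
\begin{equation}\label{Gbound}
\|\na G\|\le C\sqrt\eps,\qquad\|d\|\le C\eps .
\end{equation}
In two dimensions the Dirichlet integral is scale invariant, so the gradients of $G(b\,\cdot)$ and $G(\eps\,\cdot)$ tend to zero in $L^2(S)$. The first field vanishes on the fixed segment $\frac12I\times\{0\}$, and the second has mean $m^\eps$. By the Poincar\'e inequalities in $S$,
\begin{equation}\label{Glim}
G(b\,\cdot)\to0,\qquad G(\eps\,\cdot)\to m\qquad\text{in }L^2(S).
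\end{equation}

\medskip
\noindent\textbf{The cut-off.} Fix a smooth radial function $\Lambda$ on $\R^2$, equal to $0$ for $|y|\le\frac14$ and to $\ln|y|$ for $|y|\ge\frac13$. Then $\rho=\Delta\Lambda$ is supported in $\{|y|\le\frac13\}$, and $\int_S\rho=\pi$. Set
\[
h(y)=1-\frac{\Lambda(y/b)-\Lambda(y/\eps)}{L},\qquad\text{so that}\qquad
-\Delta h=\frac{b^{-2}\rho(y/b)-\eps^{-2}\rho(y/\eps)}{L}.
\]
We have $h=1$ for $|y|\le\aeps/2$ and $h=0$ for $|y|\ge\eps/3$. In between, $|\na h|+|y|\,|\na^2h|\le C/(L|y|)$. These facts and the formula for $\Delta h$ imply
\begin{equation}\label{hbound}
\|\na h\|^2+\|y_3\na^2h\|^2\le\frac CL\le C\eps,\qquad\|y_3\Delta h\|\le\frac CL\le C\eps .
\end{equation}
As $\pa_3h=0$ at $y_3=0$, Green's formula and \eqref{Glim} yield, for $j=1,2$,
\begin{equation}\label{green}
\frac1\eps\int_{\eps S}\na G_j\cdot\na h=\frac1{\eps L}\int_S\rho(z)\big(G_j(bz)-G_j(\eps z)\big)\,dz\longrightarrow-\frac{\pi}{C_0}\,m_j .
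\end{equation}

We now choose
\[
w=(h,0,0)\quad\text{if }\xi=e_1,\qquad w=\big(0,\pa_3(y_3h),-\pa_2(y_3h)\big)\quad\text{if }\xi=e_2 .
\]
Stream functions of the form $y_3h$ are familiar from the exact solutions for stripes, see Ref.~\cite{Philip}. In both cases $w$ is divergence-free, $w=h\xi$ at $y_3=0$, and $\|\na w\|^2\le C\eps$. Let $v^\eps(x_1,s_k+y_2,y_3)=w(y)$ for all $k$ and $y\in\eps S$, and $v^\eps=0$ outside $\Om^\eps$. Then $\|\na v^\eps\|^2_{L^2(\Om)}=\eps^{-1}\|\na w\|^2\le C$, and Lemma~\ref{lem:test} gives
\begin{equation}\label{Rrib}
\Rc(\theta\xi)=\lim_{\eps\to0}\frac1\eps\int_{\eps S}\na G:\na w .
\end{equation}

\medskip
\noindent\emph{Along the riblets}, \eqref{green} and \eqref{Rrib} show at once that $\Rc(\theta e_1)=-\pi m_1/C_0$.

\medskip
\noindent\emph{Across the riblets}, write $\omega=\pa_3G_2-\pa_2G_3$ and $J(\alpha,\beta)=\pa_2\alpha\,\pa_3\beta-\pa_3\alpha\,\pa_2\beta$. Since $\pa_2w_2+\pa_3w_3=0$ and $\pa_3w_2-\pa_2w_3=2\pa_3h+y_3\Delta h$, expanding the products gives
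\begin{align*}
\na G:\na w&=\omega\,(2\pa_3h+y_3\Delta h)+J(G_3,w_2)-J(G_2,w_3),\\
\omega\,\pa_3h&=\na G_2\cdot\na h-d\,\pa_2h-J(G_3,h).
\end{align*}
For each of the three Jacobians, $\int_{\eps S}J(\alpha,\beta)=\int_{\{y_3=0\}}\alpha\,\pa_2\beta=0$, because $G_3$ and $w_3$ vanish at $y_3=0$. Therefore
\[
\int_{\eps S}\na G:\na w=2\int_{\eps S}\na G_2\cdot\na h+\int_{\eps S}\big(\omega\,y_3\Delta h-2d\,\pa_2h\big).
\]
The last integral is $O(\eps^{3/2})$ by \eqref{Gbound} and \eqref{hbound}. Hence \eqref{green} and \eqref{Rrib} give $\Rc(\theta e_2)=-2\pi m_2/C_0$, and \eqref{goal} holds with $M=M_{rib}$.

\medskip
Finally, let $f=e_j$ with $j\in\{1,2\}$, and $\mu=j\pi/C_0$. The shear flow $\frac12(1-x_3)\big(x_3+\frac1{1+\mu}\big)e_j$ solves \eqref{stokes} with zero pressure, and satisfies $\pa_3u_j=\mu u_j$ on $\Gamma$. It is thus equal to $\bar u_{M_{rib}}$, and its slip length is $1/\mu$. This proves Theorem~\ref{thm:rib}.\qed

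\section*{Appendix: proof of the bound \eqref{apriori}}

By the Lax--Milgram theorem, there is a unique divergence-free $u^\eps\in X^\eps$ such that the form $\ell(\phi)=\int_\Om(\na u^\eps:\na\phi-f\cdot\phi)$ vanishes on the divergence-free fields of $X^\eps$. Taking $\phi=u^\eps$, and using the Poincar\'e inequality for fields vanishing at $x_3=1$, we get $\|u^\eps\|_{H^1}\le C\|f\|_{L^2}$.

Let $L^2_0(\Om)$ be the space of mean-free functions in $L^2(\Om)$. The divergence has a bounded linear right inverse $B:L^2_0(\Om)\to H^1_0(\Om)^3$ (see Ref.~\cite{Galdi}, Section III.3, applied in the cube $(0,1)^3$). This operator does not involve $\eps$. Define $p^\eps\in L^2_0(\Om)$ by $\int_\Om p^\eps q=\ell(Bq)$ for all $q\in L^2_0(\Om)$, so that $\|p^\eps\|_{L^2}\le C\|f\|_{L^2}$. If $\phi\in X^\eps$, then $\dv\phi\in L^2_0(\Om)$, and $\phi-B\dv\phi$ is a divergence-free field of $X^\eps$. Hence $\ell(\phi)=\int_\Om p^\eps\dv\phi$, which is \eqref{weak}.\qed

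\end{document}
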